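\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal parameter-independent error correction for multiparameter metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sensing protocol is most convenient when its probe, controls and measurement can be fixed before the signal is known. Error correction on two Greenberger-Horne-Zeilinger (GHZ) probes was recently shown to give such a protocol for a planar magnetic field, with Heisenberg scaling in the probe size. However, its precision deteriorates at special field strengths and does not improve at long times. Here, we determine the best precision of all fixed protocols over a wide parameter range, for every Hamiltonian that is linear in the unknown parameters, and attain it with error correction. For $p$ field components, $N$ qubits and time $t$, the optimal total variance is $p^2/(4N^2t^2)$. One repeatedly corrected GHZ probe approaches it with a number of rounds independent of $N$. For $p$ commuting phases the optimum is $(p-1+\sqrt{p+1})^2/(2N^2t^2)$, which shows that the factor of two lost by random measurements cannot in general be recovered. Treating all but one parameter as noise is optimal in both problems, but we give a problem where it is not. Finally, for an unknown $SU(d)$ rotation we construct a fixed measurement that asymptotically extracts a fraction $d/[2(d-1)]$ of the optimal quantum Fisher information, compared with $1/2$ for random measurements.
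\end{abstract}

\maketitle

\emph{Introduction.--} Entangling $N$ particles can reduce the variance of an estimate from the shot-noise level $1/N$ to the Heisenberg level $1/N^2$~\cite{GLM}. For one phase, a Greenberger-Horne-Zeilinger (GHZ) probe does so with the same readout at every value of the phase. When several parameters are unknown, the best probe, control and measurement usually depend on their values~\cite{Humphreys,Baumgratz,Yuan,Hou}. One can then reconfigure the apparatus between runs~\cite{GillMassar}, but a sensor that is configured only once must work over the whole range of the signal. Two general tools are available for this purpose: (i) if the pure output states share an antiunitary symmetry, one measurement attains the quantum Cram\'er-Rao bound everywhere, as happens in three-component magnetometry~\cite{MM}; and (ii) for any pure-state model, a random basis extracts half of the quantum Fisher information~\cite{Hayashi,Ballester}. Random readouts have recently been simplified and analyzed in detail~\cite{ZhouChen,LiLiu,Xiao}, and one half is the most that a single readout can guarantee for all pure states~\cite{ZhuHayashi}. Neither tool tells us how well a fixed sensor can do when its probe, controls and readout are all designed for the Hamiltonian at hand.

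Quantum error correction (QEC) offers a third route. Repeated correction protects a signal from transverse noise~\cite{Kessler,Arrad,Dur}. G\'orecki \emph{et al.}~\cite{GZJD} observed that the other parameters of a multiparameter problem can themselves be treated as noise, and they found the optimal joint code near a known parameter value. Recently, Guti\'errez \emph{et al.}~\cite{Source} applied one round of QEC to two GHZ probes, each with a shielded ancilla, and estimated a planar field with a fixed readout and Heisenberg scaling. Their readout saturates the quantum Cram\'er-Rao bound of that particular pair of probes. Two questions remain -- what is the best precision that any fixed protocol can offer, and does QEC reach it?

In this letter, we answer both. First, we show that one GHZ probe with a varying axis improves on Ref.~\cite{Source} at every field, and that repeated correction makes it optimal. Second, we determine the limit of fixed protocols for every linear Hamiltonian family and give codes that attain it. Third, we evaluate this limit for vector fields and for commuting phases. The latter case rests on a sharp inequality for the Fisher information of polynomials. Fourth, we beat random readout for the estimation of an arbitrary qudit rotation. Table~\ref{tab} summarizes the results, and all derivations are in the appendix.\\

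\emph{Multiparameter sensing with fixed protocols.--} Each of $N$ finite-dimensional particles evolves for a time $t$ under
\begin{equation}
H_\theta=\sum_{a=1}^p\theta_aG_a ,
\end{equation}
where the $G_a$ and the identity are linearly independent. A \emph{fixed protocol} prepares any state of the particles and of finite-dimensional shielded ancillas, interrupts the evolution with finitely many instantaneous operations, and ends with any measurement. The operations may include measurements and feedback within the run. No ingredient may depend on $\theta$ or on earlier runs.

The outcome probabilities $P_x(\theta)$ define the classical Fisher information matrix (CFIM)
\begin{equation}
F(\theta)=\sum_x\frac{\nabla P_x\nabla P_x^{T}}{P_x},
\end{equation}
where the sum may be an integral. For $\nu$ runs, the covariance of a locally unbiased estimator is at least $F^{-1}/\nu$. Also $F\le Q$, where $Q$ is the quantum Fisher information matrix (QFIM). As in Ref.~\cite{Source}, we quantify precision by $\Tr[WF^{-1}]$ for a weight $W>0$, with $W=\id$ unless stated otherwise. Our closed formulas are extended by continuity to the null set where some $P_x$ vanishes, and worst cases disregard null sets. If a protocol is drawn at random from a list and the choice is recorded, the CFIMs are averaged.\\

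\emph{Repeated correction of a single GHZ probe.--} We begin with qubits in a field, $H=\vec B\cdot\vec\sigma$, where $B=|\vec B|$. Either $p=2$ and $\vec B$ lies in the $xz$ plane, or $p=3$. The protocol of Ref.~\cite{Source} divides the $N$ sensing qubits equally between two GHZ probes. In terms of this total number $N$, its precision is
\begin{equation}
\Tr F^{-1}_{\rm dual}=\frac{1}{2Nt^2}\left[\frac{1}{\frac N2+1}+\frac{\sinc^{-2}(Bt)}{2+(\frac N2-1)\cos^2Bt}\right],
\label{dual}
\end{equation}
with $\sinc x=\sin x/x$. This falls to the shot-noise level at odd multiples of $Bt=\pi/2$, diverges at $Bt=\pi,2\pi,\dots$, and exceeds $B^2/[N(N+2)]$ however large $t$ is.

Instead, in each run we choose an axis $\vec n$ and place all $N$ qubits and one shielded ancilla in the state $(\ket{\vec n}^{\otimes(N+1)}+\ket{-\vec n}^{\otimes(N+1)})/\sqrt2$. The time is divided into $r$ rounds of length $\tau=t/r$. After each round we measure the stabilizers of the repetition code along $\vec n$, record the syndrome, and undo the flips. At the end we measure every qubit in the basis $(\ket{\vec n}\pm\ket{-\vec n})/\sqrt2$ and keep the parity. With $L=Nr$, the CFIM is exactly
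\begin{equation}
F=4\tau^2\Lambda^T\left[L\,\id+L(L-1)S\right]\Lambda .
\label{cfim}
\end{equation}
Here $S$ is the average of $\vec n\vec n^T$ over the choice of axis. The matrix $\Lambda$ leaves $\vec B$ unchanged, and acts on the perpendicular plane as $s=\sinc(B\tau)$ times a rotation by $B\tau$. For $p=2$ one keeps the $xz$ block of $F$.

Choosing the axes $x,y,z$ with equal probability gives
\begin{equation}
\Tr F^{-1}=\frac{3\left[1+(p-1)s^{-2}\right]}{4Nt^2\,(N+2/r)} .
\label{iso}
\end{equation}
For $p=2$, choosing only $x$ and $z$ gives
\begin{equation}
\Tr F^{-1}=\frac{1}{2L\tau^2}\left[\frac1{L+1}+\frac{s^{-2}}{2+(L-1)\cos^2B\tau}\right].
\label{planar}
\end{equation}

One round already improves on Eq.~\eqref{dual}, with the same sensing qubits and one ancilla fewer. Since $2+(N/2-1)\cos^2Bt\le N/2+1$, Eq.~\eqref{iso} with $p=2$ and $r=1$ is at most $3/4$ of Eq.~\eqref{dual} at every field. It also retains Heisenberg scaling at $Bt=\pi/2$. Equation~\eqref{planar} gains a factor of two for large $N$ wherever $\cos Bt\neq0$. For $p=3$ and $r=1$, Eq.~\eqref{iso} reproduces the precision of the three-GHZ probe of Ref.~\cite{Baumgratz}, for which a fixed readout is known~\cite{MM}.

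Further rounds remove the remaining singularities and restore Heisenberg scaling in time. Equation~\eqref{iso} is at most $9/(4N^2t^2s^2)$ for $p=3$, and Eq.~\eqref{planar} is at most $[1+\sinc^{-2}(2B\tau)]/(2N^2t^2)$. Hence
\begin{equation}
\Tr F^{-1}\le(1+\epsilon)\frac{p^2}{4N^2t^2}\quad\text{for all }B\le B_{\max}
\label{limit}
\end{equation}
with $r=O(1+B_{\max}t/\sqrt\epsilon)$ rounds, independently of $N$. This order of $r$ in $B_{\max}t$ is necessary, because every protocol with $r$ rounds has $\Tr F^{-1}\ge B^2/(4N^2r^2)$.

The protocol is also exactly optimal at each finite $N$ and $r$, if the error is measured by the invariant metric on the rotation $U=e^{-i\tau\vec B\cdot\vec\sigma}$. This corresponds to $p=3$ and $W=\tau^2\Lambda^T\Lambda$. With three equally likely axes, Eq.~\eqref{cfim} gives
\begin{equation}
\Tr[WF^{-1}]=\frac{9}{4L(L+2)}\quad\text{for all }B\tau<\pi ,
\label{casimir}
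\end{equation}
and no fixed protocol with $L$ uses of $U$, parallel or sequential, has a smaller worst case. Equations~\eqref{cfim}--\eqref{casimir} form our first main result.\\

\begin{table*}[t]
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{c||c|c|c}
\hline
Problem & Fixed benchmark & This work & Optimality\\ \hline\hline
Planar field & $\ge\dfrac{1+\sinc^{-2}(Bt)}{N(N+2)t^2}$ \cite{Source} & $\dfrac{1}{N^2t^2}$ & all fixed protocols\\ \hline
Three-component field & $\dfrac{3[1+2\sinc^{-2}(Bt)]}{4N(N+2)t^2}$ \cite{Baumgratz,MM} & $\dfrac{9}{4N^2t^2}$ & all fixed protocols\\ \hline
$p$ phases & $\dfrac{(p+\sqrt p)^2}{2N^2t^2}$ \cite{Humphreys,Ballester} & $\dfrac{(p-1+\sqrt{p+1})^2}{2N^2t^2}$ & all fixed protocols\\ \hline
$SU(d)$, $N\to\infty$ & $\dfrac{d}{d-1}\,\dfrac{(d^2-1)^2}{2N^2}$ \cite{Ballester} & $\dfrac{(d^2-1)^2}{2N^2}$ & standard covariant protocols\\ \hline
\end{tabular}
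\caption{Values of $\Tr F^{-1}$. The first two results use repeated correction, and the last two use no intermediate control. The last two benchmarks use the optimal probe with a random readout. In the first three rows, optimality refers to the worst case over a wide parameter range, as in Eq.~\eqref{main}.}
\label{tab}
\end{table*}

\emph{The limit of fixed protocols.--} We now allow arbitrary generators and arbitrary control. The answer depends only on the joint numerical range
\begin{equation}
K=\{(\Tr\rho G_1,\dots,\Tr\rho G_p):\rho\text{ a state}\},
\end{equation}
which is compact and convex with nonempty interior. For a positive integer $D$, consider the periodic functions
\begin{equation}
g(\theta)=\sum_{k\in K\cap\mathbb Z^p/D}c_k\,e^{-ik\cdot\theta},\qquad\sum_k|c_k|^2=1 .
\label{g}
\end{equation}
The Fisher information of $|g|^2$ with respect to translations is
\begin{equation}
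I[g]=4\av{\nabla|g|\,\nabla|g|^T},
\end{equation}
where $\av{\cdot}$ is the average over a period. Let $\cF$ consist of the matrices $\Phi\ge0$ such that, for every $\epsilon>0$, some convex combination of the $I[g]$ is at least $\Phi-\epsilon\id$. Define
\begin{equation}
c_W=\min_{\Phi\in\cF}\Tr[W\Phi^{-1}].
\end{equation}
Our second main result is that, for every $N$, $t$, $W$ and every ball $\Theta$ of radius $R$,
\begin{equation}
\Big(1-\frac{C}{\sqrt{NtR}}\Big)\frac{c_W}{N^2t^2}\le\inf\,\sup_{\theta\in\Theta}\Tr[WF^{-1}]\le\frac{c_W}{N^2t^2}.
\label{main}
\end{equation}
The infimum is over all fixed protocols, and $C$ depends only on the generators. Thus $c_W/(N^2t^2)$ is the optimum as soon as the range of the parameters is large compared with the single-run resolution $1/(Nt)$. No large-$N$ limit is needed.

The lower bound holds because every outcome amplitude is band-limited to $NtK$, whatever the controls. This idea comes from work on Bayesian and minimax Heisenberg limits~\cite{GDWB,GD}. Here we apply it to the modulus of each amplitude, which is all that the CFIM depends on. For the upper bound, each frequency $k$ in Eq.~\eqref{g} is assigned a codeword. Frequent syndrome measurements make that codeword acquire the phase $Nt\,k\cdot\theta$, and a logical phase measurement returns the CFIM $N^2t^2I[g]$ at every $\theta$.\\

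\emph{When one logical qubit suffices.--} A function $g$ with two equal terms at $k$ and $k'$ describes a GHZ-type probe. It senses the single combination $(k-k')\cdot\theta$ and treats the rest as noise, with $I[g]=(k-k')(k-k')^T$. We call random mixtures of such protocols \emph{two-branch protocols}.

Suppose that $K$ is centrally symmetric about $k_0$. Multiplying $g$ by $e^{ik_0\cdot\theta}$ does not change its modulus, so Parseval's identity gives
\begin{equation}
I[g]\le4\sum_k|c_k|^2(k-k_0)(k-k_0)^T .
\end{equation}
The right side is a mixture of two-branch matrices for the pairs $k$, $2k_0-k$. Two-branch protocols are therefore optimal for every weight. This covers every family whose generators all change sign under one unitary or antiunitary map. For qubits in a field, $K$ is the unit ball and $\cF=\{\Phi\ge0:\Tr\Phi\le4\}$. Hence $c_W=(\Tr\sqrt W)^2/4$, and the constant $p^2/4$ in Eq.~\eqref{limit} is optimal for every $N$.

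The standard problem without this symmetry is the estimation of $p$ phases against a reference level $\ket0$, with $G_a=\ket a\!\bra a$. Here $K$ is a simplex. The quantum Cram\'er-Rao bound is $(p+\sqrt p)^2/(4N^2t^2)$, and it is attained at each $\theta$ by a $\theta$-dependent measurement~\cite{Humphreys}. To find the fixed optimum, we prove that every polynomial $f(z)=\sum_{n=0}^Da_nz^n$ obeys, on $z=e^{i\vartheta}$,
\begin{equation}
4\av{(\partial_\vartheta|f|)^2}\le2D\sum_nn|a_n|^2 ,
\label{poly}
\end{equation}
with equality for $f=1+z^D$. The right side is linear in the mean occupation, so the bounds for different levels can be added. The outcome is our third main result,
\begin{equation}
c_{\id}=\tfrac12\left(p-1+\sqrt{p+1}\right)^2 .
\label{phases}
\end{equation}
It is attained without control by a mixture of the states $(\ket a^{\otimes N}+\ket b^{\otimes N})/\sqrt2$. The ratio of Eq.~\eqref{phases} to the quantum Cram\'er-Rao constant tends to two as $p\to\infty$. Consequently, no model-specific design can improve on the factor of two of random readout in general. This holds even though the generators commute and the optimal measurements are compatible at every point.

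Two-branch protocols are not always optimal. In the appendix we give $p$ commuting generators for which they all have $N^2t^2\Tr F^{-1}\ge5p/4$, whereas $c_{\id}\le(7/6+o(1))p$ for large $p$. The larger codes behind Eq.~\eqref{main} are thus needed in general.\\

\emph{Qudit rotations without control.--} Finally, we return to the single-round setting and let all $d^2-1$ parameters of $U\in SU(d)$ be unknown. We use local coordinates $Ue^{-i\sum_a\theta_aT_a}$, with traceless $T_a$ and $\Tr T_aT_b=\delta_{ab}$. For $N$ parallel uses, Ballester~\cite{Ballester} showed that the optimal QFIM is $Q_*=4N(N+d)\,\id/[d(d+1)]$. It is attained by a $U$-dependent measurement, while random readout gives $Q_*/2$. To our knowledge, no better fixed protocol was known for $d\ge3$.

Our fourth main result is a fixed ancilla-assisted probe and a fixed measurement for which, at every $U$ and as $N\to\infty$ at fixed $d$,
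\begin{equation}
F=\frac{(2-o(1))N^2}{d^2-1}\,\id=\left[\frac{d}{2(d-1)}-o(1)\right]Q_* .
\label{sud}
\end{equation}
For qutrits the extracted fraction rises from $1/2$ to $3/4$. We use the standard covariant protocols of Refs.~\cite{Chiribella,Kahn}, but choose the probe so that only two eigenphases of the residual rotation interfere in the outcome amplitude. Equation~\eqref{poly} shows that the constant in Eq.~\eqref{sud} is the best possible among these covariant protocols. We have not proved it optimal among all fixed protocols for $d\ge3$.\\

\emph{Conclusions.--} We have determined the precision limit of parameter-independent sensing for linear Hamiltonian families and shown that QEC attains it. For vector magnetometry, one repeatedly corrected GHZ probe improves on the dual-probe protocol at every field and reaches the optimal constant. For many commuting phases, a fixed protocol must give up a factor approaching two, and for qudit rotations it can beat random readout. Our results assume noiseless evolution and ideal operations, including entangling syndrome measurements, and the lower bounds do not apply to protocols that adapt between runs. Their extension to noisy sensors and the exact optimum for $SU(d)$ remain open.

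\onecolumngrid
\section{Appendix}

Here we derive the statements of the main text in the order in which they appear. When $P_x=|f_x|^2$ with analytic amplitudes $f_x$, we use $F=4\sum_x\nabla|f_x|\nabla|f_x|^T$, which holds almost everywhere.\\

\emph{CFIM of the repeated protocol.--} Work in the basis $\ket0=\ket{\vec n}$, $\ket1=\ket{-\vec n}$, in which
\begin{equation}
U=e^{-i\tau\vec B\cdot\vec\sigma}=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix}.
\end{equation}
The ancilla never flips, so each syndrome identifies the flipped qubits uniquely~\cite{Source}. After correction, an unflipped qubit multiplies $\ket0_L$ by $\alpha$ and $\ket1_L$ by $\bar\alpha$. A flipped qubit multiplies them by $\beta$ and $-\bar\beta$. A complete record $e\in\{0,1\}^L$ with $j$ flips therefore leaves the unnormalized state
\begin{equation}
\frac{A_e\ket0_L+(-1)^j\bar A_e\ket1_L}{\sqrt2},\qquad A_e=\alpha^{L-j}\beta^j=\bra eU^{\otimes L}\ket{0}^{\otimes L}.
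\end{equation}
The two final parities occur with probabilities $(\Re A_e)^2$ and $(\Im A_e)^2$. Hence
\begin{equation}
F_{ab}=4\sum_e\Re\left(\partial_a\bar A_e\,\partial_bA_e\right)=4\Re\braket{\partial_au|\partial_bu},\qquad\ket u=(U\ket0)^{\otimes L}.
\end{equation}
Next,
\begin{equation}
U^\dagger\partial_aU=-i\int_0^\tau e^{it'\vec B\cdot\vec\sigma}\sigma_ae^{-it'\vec B\cdot\vec\sigma}\,dt'=-i\tau\sum_b\Lambda_{ba}\sigma_b .
\label{duhamel}
\end{equation}
Thus $\Lambda$ is the average of the rotations about $\vec B$ through angles from $0$ to $2B\tau$, which has the form stated below Eq.~\eqref{cfim}. In $\ket{\vec n}^{\otimes L}$, the collective operators $\Sigma_a=\sum_i\sigma_a^{(i)}$ have $\Re\langle\Sigma_a\Sigma_b\rangle=L\delta_{ab}+L(L-1)n_an_b$. Averaging over $\vec n$ proves Eq.~\eqref{cfim}.

For $S=\id/3$ we get $F=\frac43\tau^2L(L+2)\Lambda^T\Lambda$. The matrix $\Lambda^T\Lambda$ equals $1$ along $\vec B$ and $s^2$ across it, which gives Eq.~\eqref{iso} and the value in Eq.~\eqref{casimir}. For $S={\rm diag}(\frac12,0,\frac12)$ and a planar field, $\Lambda$ tilts the in-plane direction perpendicular to $\vec B$ out of the plane by the angle $B\tau$. The planar block then has eigenvalues $2\tau^2L(L+1)$ and $2\tau^2s^2L[2+(L-1)\cos^2B\tau]$, which gives Eq.~\eqref{planar}.\\

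\emph{Bounds for finitely many rounds.--} By deferring measurements, any fixed protocol can be written as a measurement on a pure state
\begin{equation}
\ket{\Psi(\theta)}=V_re^{-i\tau_rH}\cdots V_1e^{-i\tau_1H}\ket{\Psi_0},\qquad H=\sum_{i=1}^NH_\theta^{(i)},\qquad\sum_j\tau_j=t,
\label{pure}
\end{equation}
with fixed unitaries $V_j$. Refining the measurement to rank one cannot decrease $F$. We may thus take $P_x=|f_x|^2$ with $f_x=\braket{x|\Psi}$, and then $v^TFv\le4\|\partial_v\Psi\|^2$ for every direction $v$.

For a unit vector $v\perp\vec B$, Eq.~\eqref{duhamel} gives $\|\partial_v\Psi\|\le N\sum_j|\sin B\tau_j|/B\le Nr/B$. Hence $\Tr F^{-1}\ge1/(v^TFv)\ge B^2/(4N^2r^2)$.

Now let a fixed protocol use $U\in SU(2)$ a total of $L$ times. Each $f_x$ is a polynomial of degree $L$ in the entries of $U$, so it contains only spins $J\le L/2$. Let $\mathcal D_af=\partial_\epsilon f(Ue^{-i\epsilon\sigma_a})|_{\epsilon=0}$. On spin $J$, the operator $-\sum_a\mathcal D_a^2$ equals $4J(J+1)\le L(L+2)$. The CFIM $\tilde F$ in these coordinates satisfies $F=\tau^2\Lambda^T\tilde F\Lambda$, and its Haar average obeys
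\begin{equation}
\int\Tr\tilde F\,dU\le4\sum_{x,a}\int|\mathcal D_af_x|^2dU\le4L(L+2)\sum_x\int|f_x|^2dU=4L(L+2).
\end{equation}
The fields with $B\tau<\pi$ cover $SU(2)$ except for one point, and $\Tr[WF^{-1}]=\Tr\tilde F^{-1}\ge9/\Tr\tilde F$. The worst case is therefore at least the value in Eq.~\eqref{casimir}.\\

\emph{Properties of $\cF$.--} The set $\cF$ is compact and convex, and it contains every positive semidefinite matrix below any of its members. It contains $(k-k')(k-k')^T$ for all $k,k'\in K$, because rational points are dense in $K$. Since $K$ contains a ball, $c\,\id\in\cF$ for some $c>0$.

We also need the following fact. If $g\in L^2(\mathbb R^p)$ has unit norm and $g(\theta)=(2\pi)^{-p/2}\int_K\hat g(k)e^{-ik\cdot\theta}dk$, then
\begin{equation}
4\int\nabla|g|\,\nabla|g|^Td\theta\in\cF .
\label{L2}
\end{equation}
To see this, approximate $\hat g$ in $L^2$ by continuous functions supported in $K$, and replace each Fourier integral by its Riemann sum over $\mathbb Z^p/D$. A diagonal sequence gives periodic functions $g_n$ with frequencies in $K$ that converge to $g$, together with their gradients, uniformly on compact sets. Their period cells exhaust $\mathbb R^p$. By Parseval's identity, the integral of $P_n=|g_n|^2$ over one cell tends to $1$. For any box $\Omega$ and any $\epsilon>0$, the normalized $g_n$ therefore satisfy
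\begin{equation}
I[g_n]\ge(1+o(1))\int_\Omega\frac{\nabla P_n\nabla P_n^T}{P_n+\epsilon}\,d\theta\longrightarrow\int_\Omega\frac{\nabla P\,\nabla P^T}{P+\epsilon}\,d\theta,\qquad P=|g|^2 .
\label{reg}
\end{equation}
The limit lies in $\cF$. Letting $\epsilon\downarrow0$ and $\Omega\uparrow\mathbb R^p$ proves Eq.~\eqref{L2}.\\

\emph{Lower bound in Eq.~\eqref{main}.--} We may assume $\eta=(NtR)^{-1/2}\le1$, since otherwise the bound is trivial for $C\ge1$. Equation~\eqref{pure} gives $\|\partial_v\Psi\|\le Nt\max_{k\in K}|v\cdot k|$. Hence $F(\theta)\le C_0N^2t^2\id$ with $C_0=4\max_{k\in K}|k|^2$.

Each $f_x$ is an entire function of $\theta$. For Hermitian $X$ and $Y$ one has $\|e^{-iX+Y}\|\le e^{\lambda_{\max}(Y)}$, so
\begin{equation}
|f_x(\theta+iy)|\le\|x\|\exp\Big(Nt\max_{k\in K}k\cdot y\Big).
\end{equation}
By the Paley--Wiener--Schwartz theorem~\cite{Hormander}, an entire function with this bound is the Fourier transform of a distribution supported in $NtK$.

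Take a fixed smooth function of unit $L^2$ norm supported in the unit ball. Translate and rescale it to a normalized function $\varphi$ supported in $\Theta$, so that $\|\nabla\varphi\|_2\propto1/R$. Fix an interior point $k_0$ of $K$, and write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ retains the frequencies in $\eta Nt(K-k_0)$. This set contains a ball about the origin of radius proportional to $\eta Nt$. Plancherel's theorem then gives $\|\varphi_2\|_2\le C_1/(\eta NtR)=C_1\eta$, with $C_1$ depending only on $K$.

The functions $g_x=\varphi_1f_x$ are square integrable, and their frequencies lie in a translate of $(1+\eta)NtK$. Translating the frequencies does not change $|g_x|$. By Eq.~\eqref{L2} and rescaling,
\begin{equation}
4\int\nabla|g_x|\,\nabla|g_x|^Td\theta\in\|g_x\|_2^2\,(1+\eta)^2N^2t^2\,\cF,\qquad\sum_x\|g_x\|_2^2=\|\varphi_1\|_2^2\le1 .
\end{equation}
Because $\sum_x|f_x|^2=1$, the cross terms cancel in
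\begin{equation}
4\sum_x\nabla|g_x|\,\nabla|g_x|^T=4\nabla|\varphi_1|\,\nabla|\varphi_1|^T+|\varphi_1|^2F .
\end{equation}
Hence $\int|\varphi_1|^2F\,d\theta\in(1+\eta)^2N^2t^2\cF$. Now use $|\varphi|^2\le(1+\eta)|\varphi_1|^2+(1+\eta^{-1})|\varphi_2|^2$. The second term contributes at most $2C_0C_1^2\eta N^2t^2\id$ to $\bar F=\int|\varphi|^2F\,d\theta$. Since $\cF$ is convex and contains $c\,\id$, we obtain
\begin{equation}
\bar F\in(1+C\eta)N^2t^2\,\cF,\qquad C=7+2C_0C_1^2/c .
\end{equation}
Finally, the convexity of $F\mapsto\Tr[WF^{-1}]$ gives
$\sup_\Theta\Tr[WF^{-1}]\ge\Tr[W\bar F^{-1}]\ge c_W/[(1+C\eta)N^2t^2]$, which implies the claim.\\

\emph{Codes attaining Eq.~\eqref{main}.--} Fix $g$ as in Eq.~\eqref{g}. For each frequency $k$, choose a state $\ket{\psi_k}$ of one particle and an ancilla with $\bra{\psi_k}G_a\ket{\psi_k}=k_a$. Using a shielded register with orthonormal states $\ket k$, define the codewords $\ket k_L=\ket{\psi_k}^{\otimes N}\ket k$, and prepare $\sum_kc_k\ket k_L$. After each of $r$ equal rounds, test whether the state is in the code, and discard the run if it is not. Discarded runs are counted as an outcome.

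The register prevents transitions between codewords. If all tests are passed, $\ket k_L$ is therefore multiplied by
\begin{equation}
\bra{\psi_k}e^{-iH_\theta t/r}\ket{\psi_k}^{Nr}\longrightarrow e^{-iNt\,k\cdot\theta}\qquad(r\to\infty).
\end{equation}
The convergence is uniform on bounded sets of complex $\theta$, so the gradients converge as well. The vectors $\ket x=\sum_ke^{-ik\cdot x}\ket k_L$, with $x$ uniform over a period cell, resolve the identity on the code. Measuring them gives an outcome density that converges to $|g(Nt\theta-x)|^2$, together with its gradient, uniformly in $x$ and $\theta\in\Theta$.

Now drop the contribution of the discarded runs and regularize the denominator as in Eq.~\eqref{reg}. Both steps only lower the CFIM. The limit of the regularized expression is independent of $\theta$, and it increases to $N^2t^2I[g]$ as the regularization is removed. Thus, for any $\epsilon>0$ and large enough $r$, we have $F(\theta)\ge N^2t^2(I[g]-\epsilon\id)$ throughout $\Theta$. Mixing finitely many such protocols approaches any $\Phi\in\cF$, which proves the upper bound.\\

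\emph{Proof of the polynomial inequality.--} We may assume that $f$ has no zero on the unit circle. The general case follows by applying the result to $f(\varrho z)$ and letting $\varrho\uparrow1$, using Fatou's lemma. Let $P=|f|^2$ and $\ell=\ln P$ have Fourier coefficients $P_n$ and $\ell_n$. Put $b_n=\Re(P_n\bar\ell_n)$, which vanishes for $|n|>D$. The left side of Eq.~\eqref{poly} is $\av{P'\ell'}=\sum_nn^2b_n$.

The logarithm is increasing, so for every shift $y$,
\begin{equation}
\sum_n(1-\cos ny)\,b_n=\tfrac12\Big\langle[P(\vartheta+y)-P(\vartheta)]\,[\ell(\vartheta+y)-\ell(\vartheta)]\Big\rangle\ge0 .
\end{equation}
The Fourier series of $x(1-x)$ on $[0,1]$ gives
\begin{equation}
D|n|-n^2=\frac{D^2}{\pi^2}\sum_{j\ge1}\frac{1-\cos(2\pi jn/D)}{j^2},\qquad|n|\le D .
\end{equation}
Combining the two equations,
\begin{equation}
\sum_nn^2b_n\le D\sum_n|n|\,b_n=D\av{P\,\mathcal H\ell},
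\label{step}
\end{equation}
where $\mathcal H$ multiplies the $n$th Fourier coefficient by $|n|$. For a zero $\zeta$ of $f$, expanding the logarithm gives
\begin{equation}
\mathcal H\ln|z-\zeta|^2=
\begin{cases}2\Re\dfrac{z}{z-\zeta},&|\zeta|>1,\\[8pt]
2-2\Re\dfrac{z}{z-\zeta},&|\zeta|<1.\end{cases}
\end{equation}
In the second case $\Re[z/(z-\zeta)]>1/2$, so the first expression is an upper bound in both cases. Summing over the zeros gives $\mathcal H\ell\le2\Re(zf'/f)$, where $f'=df/dz$. Therefore $\av{P\,\mathcal H\ell}\le2\Re\av{\bar fzf'}=2\sum_nn|a_n|^2$. With Eq.~\eqref{step}, this proves Eq.~\eqref{poly}.\\

\emph{Optimum for $p$ phases.--} Here $K=\{k:k_a\ge0,\ \sum_ak_a\le1\}$. As a function of $\theta_a$ alone, $g$ is a polynomial of degree at most $D$ in $e^{-i\theta_a/D}$. Applying Eq.~\eqref{poly} and averaging over the other variables gives $I[g]_{aa}\le2\sum_kk_a|c_k|^2$. Let $u=(1,\dots,1)^T$. The function $e^{iy}g(\theta+yu)$ is a polynomial in $e^{iy/D}$, with exponents $D(1-u\cdot k)$ between $0$ and $D$. Hence $u^TI[g]u\le2\sum_k(1-u\cdot k)|c_k|^2$. Adding these $p+1$ inequalities gives
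\begin{equation}
\Tr[(\id+uu^T)\Phi]\le2\quad\text{for all }\Phi\in\cF .
\label{simplex}
\end{equation}
By the Cauchy--Schwarz inequality, $2\Tr\Phi^{-1}\ge(\Tr\sqrt{\id+uu^T})^2=(p-1+\sqrt{p+1})^2$. Equality holds if Eq.~\eqref{simplex} is saturated and $\Phi\propto(\id+uu^T)^{-1/2}$.

To reach equality, prepare $(\ket a^{\otimes N}+\ket b^{\otimes N})/\sqrt2$ and measure each particle in the basis $(\ket a\pm\ket b)/\sqrt2$. Choose each pair $\{0,a\}$ with probability $w_0$, and each pair of nonzero levels with probability $w_1$. Every pair saturates Eq.~\eqref{simplex}. The mixture has $\Phi=w_0\id+w_1(p\id-uu^T)$, with eigenvalue $w_0$ along $u$ and $w_0+pw_1$ across it. The choice $pw_1=(\sqrt{p+1}-1)w_0$ gives the required proportionality and proves Eq.~\eqref{phases}.\\

\emph{A problem that needs more than two branches.--} Take a particle with one level for each $n\in\{0,1,2\}^p$ satisfying $|n|^2\le2p/5$, and let $G_a\ket n=n_a\ket n$, with $p\ge3$. All $k,k'\in K$ have nonnegative entries, so $|k-k'|^2\le|k|^2+|k'|^2\le4p/5$. Every two-branch protocol thus has $\Tr\Phi\le4p/5$, and $\Tr\Phi^{-1}\ge5p/4$.

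Consider $h(z)=1+z/2-z^2/4$. Its zeros $1\pm\sqrt5$ lie outside the closed unit disc, and $\av{|h|^2}=21/16$. From $\partial_\vartheta|h|=-|h|\Im(zh'/h)$ we find
\begin{equation}
4\av{(\partial_\vartheta|h|)^2}=2\av{|zh'|^2}-2\Re\av{\bar h\,(zh')^2/h}=1+\tfrac18 ,
\end{equation}
because $(zh')^2/h=z^2/4+O(z^3)$ is analytic on the disc. The normalized product $g\propto\prod_ah(e^{-i\theta_a})$ therefore has $I[g]=\frac67\id$. Under the weights $|c_n|^2$, the $n_a$ are independent and $n_a^2$ has mean $8/21<2/5$. Delete the terms with $|n|^2>2p/5$ and renormalize to obtain $\tilde g$, which is of the form~\eqref{g}. By Hoeffding's inequality, $\av{\big||\tilde g|^2-|g|^2\big|}$ is exponentially small in $p$.

For a unit vector $v$, put $X=\partial_v\ln|g|^2$. Expanding $\av{|\tilde g|^2(\partial_v\ln|\tilde g|^2-X)^2}\ge0$ and integrating by parts gives
\begin{equation}
v^TI[\tilde g]v\ge\big\langle|\tilde g|^2(-2\partial_vX-X^2)\big\rangle .
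\end{equation}
With $g$ in place of $\tilde g$, the right side equals $6/7$. Since $h$ has no zero on the circle, $|2\partial_vX+X^2|=O(p)$ uniformly in $\theta$ and $v$. Thus $I[\tilde g]\ge(6/7-o(1))\id$, and $c_{\id}\le(7/6+o(1))p$.\\

\emph{Construction for $SU(d)$.--} Let $\lambda$ run over the partitions of $N$ with at most $d$ rows. Write $D_\lambda$, $d_\lambda$ and $\chi_\lambda$ for the corresponding irreducible representation, dimension and character. Pair one copy of each representation in $(\mathbb C^d)^{\otimes N}$ with an ancilla, and write $|A\rangle\!\rangle=\sum_{ij}A_{ij}\ket{ij}$. The standard covariant protocol~\cite{Chiribella,Kahn} prepares $\bigoplus_\lambda c_\lambda|\id_\lambda\rangle\!\rangle/\sqrt{d_\lambda}$ and measures the vectors $\bigoplus_\lambda\sqrt{d_\lambda}\,|D_\lambda(V)\rangle\!\rangle$, with $V$ distributed by Haar measure. The outcome density is $|f(V^\dagger U)|^2$, where $f=\sum_\lambda c_\lambda\chi_\lambda$.

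Any normalized polynomial $f$ that is homogeneous of degree $N$ and invariant under conjugation can be obtained in this way. By Haar invariance, $F$ is independent of $U$. It is invariant under the irreducible adjoint action, so it is proportional to $\id$. For unnormalized $f$, with $L^2$ norms on $U(d)$,
\begin{equation}
\Tr F=4\|\nabla|f|\|^2/\|f\|^2 .
\end{equation}
It remains to choose $f$.

Pick $U_0$ with distinct eigenvalues, whose spectrum is not preserved by any nontrivial rotation of the circle. In a small neighborhood of the set $\{e^{i\phi}VU_0V^\dagger\}$, two eigenvalues $z_1,z_2$ and their projectors $\Pi_1,\Pi_2$ can be labeled smoothly, consistently with conjugation and global phases. First-order perturbation theory shows that $\gamma=\arg(z_1/z_2)$ has $|\nabla\gamma|^2=\Tr(\Pi_1-\Pi_2)^2=2$. Let $b\ge0$ be a smooth function supported in this neighborhood, invariant under conjugation and global phases, with $\|b\|=1$.

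Given $\epsilon>0$, the Stone--Weierstrass theorem provides a matrix $q(U)$, polynomial in the entries of $U$ and $\bar U$, that is everywhere within $\epsilon/d$ of $b(\Pi_1+\Pi_2)$ in operator norm. Averaging preserves this bound and lets us assume $q(e^{i\phi}VUV^\dagger)=Vq(U)V^\dagger$. Each monomial then has equal degrees in $U$ and $\bar U$, at most some $m$. The entries of $\bar U$ are cofactors divided by $\det U$. Hence, for $N>dm$,
\begin{equation}
f(U)=(\det U)^m\,\Tr[U^Mq(U)],\qquad M=N-dm,
\end{equation}
is a conjugation-invariant homogeneous polynomial of degree $N$. Uniformly in $M$, it satisfies
\begin{equation}
\big||f|-b\,\omega(M\gamma)\big|\le\epsilon,\qquad\omega(y)=|1+e^{iy}|,\qquad\av{\omega^2}=2,\quad\av{\omega'^2}=\tfrac12 .
\end{equation}

Since $\nabla\gamma\neq0$, the Riemann--Lebesgue lemma gives $\int b^2w(M\gamma)\,dU\to\av w$ as $M\to\infty$, for every continuous $2\pi$-periodic $w$. In particular, $\|f\|\le\sqrt2+\epsilon+o(1)$. Now take a smooth real periodic $w$ and the vector field $Y=b\,w(M\gamma)\nabla\gamma$, for which $\|Y\|^2\to2\av{w^2}$. Integration by parts gives
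\begin{equation}
\int Y\cdot\nabla|f|\,dU=-2M\int|f|\,b\,w'(M\gamma)\,dU+O(1)\ge2M\left[\av{\omega'w}-\epsilon\max|w'|-o(1)\right].
\end{equation}
Apply the Cauchy--Schwarz inequality to the left side. Choose first $w$ close to $\omega'$ in $L^2$, then $\epsilon$ small, and finally $N$ large. This gives $\|\nabla|f|\|\ge(1-o(1))N$, and so $\Tr F\ge(2-o(1))N^2$.

For the converse within this family, let $f=\sum_\lambda c_\lambda\chi_\lambda$ be arbitrary. On diagonal unitaries, $f=A/\Delta$, where $\Delta$ is the Vandermonde determinant and $A$ is a homogeneous polynomial of degree $D=N+d(d-1)/2$. Weyl's integration formula gives $d!\,\|f\|^2=\av{|A|^2}$ and $d!\,\|\nabla|f|\|^2=\av{|\Delta|^2|\nabla|f||^2}$, with averages over the eigenphases. Away from its zeros, $|\Delta|$ satisfies $-\nabla^2|\Delta|=\kappa|\Delta|$ with $\kappa=d(d^2-1)/12$. Integration by parts therefore yields
\begin{equation}
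\av{|\nabla|A||^2}=\av{|\Delta|^2|\nabla|f||^2}+\kappa\av{|A|^2}.
\end{equation}
Apply Eq.~\eqref{poly} to each variable of $A$ and add the results. The exponents in each monomial sum to $D$, so $4\av{|\nabla|A||^2}\le2D^2\av{|A|^2}$. Thus $\Tr F\le2[N+d(d-1)/2]^2$ for every such protocol. This completes the proof of Eq.~\eqref{sud} and of its optimality within the family.

\twocolumngrid
\end{document}
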